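# Tight bounds on the number of bends in windrose-planar drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelini et al. proved that every windrose-planar graph on $n$ vertices has a drawing with at most $2n-5$ bends on the $3n\times 3n$ grid, and asked whether bends are ever necessary. We show that they are, already for nine vertices. We reduce the upper bound to $\lfloor(2n-5)/4\rfloor$ bends and prove that this is optimal up to an additive $O(\sqrt n)$. In subexponential area, by contrast, $2n-o(n)$ bends can be necessary. For drawings with $2n-5$ bends we shrink the grid to $n\times 2n$ and reduce the running time from $O(n\log^3 n)$ to $O(n\log n)$.

## 1. Introduction

A *windrose graph* is a connected simple graph in which every edge $uv$ prescribes the open quadrant of $u$ (NE, NW, SW or SE) that must contain $v$. A *windrose drawing* is a planar drawing that respects these prescriptions and whose edges are strictly monotone in both $x$ and $y$. For a plane graph, the drawing must also respect the embedding and the outer face. A graph with such a drawing is *windrose-planar*. Throughout, $n\ge3$ is the number of vertices.

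**Previous results.** Angelini, Da Lozzo, Di Battista, Di Donato, Kindermann, Rote and Rutter [1] showed that windrose planarity of a plane graph can be tested in $O(n\log^3 n)$ time. In the positive case they construct a drawing on the $3n\times3n$ grid with at most one bend per edge and at most $2n-5$ bends in total. To my knowledge these are the best bounds stated in the literature.

They asked whether a straight-line windrose drawing always exists, and proved this for graphs whose blocks are edges or planar 3-trees. Brückner and Chekan [2] also record the question as open. Upward planarity is the special case in which all edges run from SW to NE. There straight-line drawings always exist [3], and Gronemann [6] showed that $n-3$ bends suffice for an upward drawing in quadratic area. The authors of [1] suggested seeking a similar saving for windrose drawings.

**New results.**

**Theorem 1.** Every windrose-planar plane graph has a windrose drawing with at most one bend per edge and at most $\lfloor(2n-5)/4\rfloor$ bends in total.

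**Theorem 2.** In $O(n\log n)$ time one can test whether a plane windrose graph is windrose-planar. If it is, one can construct in the same time a windrose drawing with at most one bend per edge and at most $2n-5$ bends, whose vertices and bends lie in $\{1,\dots,n\}\times\{1,\dots,2n\}$.

**Theorem 3.** The following hold even if the embedding may be chosen freely.

- **(a)** Some windrose-planar graph on 9 vertices has no straight-line windrose drawing.
- **(b)** For every $n$, some windrose-planar graph on $n$ vertices has at least $n/2-O(\sqrt n)$ non-straight edges in every windrose drawing.
- **(c)** For every $n$ and $M\ge2$, some windrose-planar graph on $n$ vertices has at least $2n-O(\sqrt{n\log M})$ non-straight edges in every windrose drawing with integer vertex coordinates and bounding-box area at most $M$.

Thus the worst-case number of bends is $(\frac12-o(1))n$ if the area is unrestricted. It is $(2-o(1))n$ under any area bound between $2n^2$ and $2^{o(n)}$. In particular, Theorem 1 requires exponential area, and Gronemann's bound does not extend to windrose drawings.

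The main new tool is Theorem 6. Only four types of triangular face can obstruct a straight-line drawing, and we show that an obstruction needs all four. The running time in Theorem 2 is a direct application of known algorithms [7, 8] to the flow network of [1].

## 2. Sketches

Our induction needs horizontal and vertical edges, so we work in a more general setting.

A *placement* assigns a point to each vertex, with adjacent vertices at distinct points. It need not give a planar drawing. The *direction* from $u$ to a neighbor $v$ is the pair of signs of $v-u$. We number the directions E, NE, N, …, SE counterclockwise by $\mathbb Z_8$. An edge is horizontal, vertical, *rising* (SW–NE) or *falling* (NW–SE). The last two kinds are *slanted*. Two placements are *equivalent* if all directions agree.

We list each triangle (3-cycle) of a plane graph counterclockwise according to the embedding. In a given placement, a triangle is

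- *positive* if its signed area is positive;
- *flat* if its edges are all rising or all falling;
- *admissible* if it is positive or flat.

In a flat triangle, the *middle* vertex lies in the open bounding box of the opposite, *long* edge. The other two edges are *short*.

The placements of a triangle equivalent to a given one form a convex set. If one of them is collinear, then either the triangle is flat or it lies on an axis-parallel line in all of them. Hence:

> **(T)** The sign of the area of a non-flat triangle depends only on its edge directions.

A flat triangle can be made positive by moving its middle vertex. So every admissible triangle, taken by itself, has an equivalent positive placement. We use this freely when comparing the coordinates of its vertices. A non-flat triangle with three slanted edges has, up to translation and reflections in the axes, the vertices

$$(0,0),\quad(\alpha+\beta,\gamma),\quad(\alpha,\gamma+\delta),\qquad \alpha,\beta,\gamma,\delta>0. \tag{1}$$

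The *angle* at $u$ of an admissible triangle $uvw$ is the number in $\{0,\dots,7\}$ congruent to $\operatorname{dir}(uw)-\operatorname{dir}(uv)$. In a positive placement, it counts the axis directions in the corner at $u$: twice if they are interior to the corner, and once if they bound it. The three corners, taken modulo $180^\circ$, tile the circle of undirected directions. Therefore **the three angles sum to 4**.

An angle 0 lies between two slanted edges. An angle 4 occurs exactly at the middle vertex of a flat triangle. That corner contains one whole quadrant, which we call the *type* of the flat triangle. For example, a positive flat triangle of type NW has rising edges and lies below its long edge.

A *sketch* is a simple plane triangulation with a placement such that:

- **(S1)** all inner faces and the outer triangle are admissible;
- **(S2)** no inner vertex has all its edges in the same direction.

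**Lemma 4.** Every sketch has the following properties.

- **(a)** The angles at an inner vertex sum to 8. The inner angles at an outer vertex sum to the angle of the outer triangle there. Thus directions occur around each vertex in their cyclic order, and each axis direction occurs at most once. This also holds if parallel edges are allowed.
- **(b)** Every inner vertex has neighbors with larger $x$, smaller $x$, larger $y$ and smaller $y$. Hence every vertex strictly inside a cycle lies in the open bounding box of that cycle.
- **(c)** Every triangle is admissible. A flat triangle contains a flat face of the same type.

*Proof.* (a) With $k$ inner vertices there are $2k+1$ inner faces, so the angles total $8k+4$. At an inner vertex the sum is a multiple of 8, and it is positive by (S2). At an outer vertex the sum is nonnegative and congruent modulo 8 to the angle of the outer triangle, so it is at least that angle. These lower bounds already total $8k+4$, so all of them are attained. An axis direction cannot repeat, because zero angles lie between slanted edges.

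(b) Suppose an inner vertex has no neighbor with larger $x$. Since angles are at most 4, one of its angles runs exactly from S to N. But an angle 4 has slanted sides. The other cases are symmetric. For the second statement, follow strictly monotone paths until they meet the cycle.

(c) The count in (a), applied inside the triangle, shows that the interior angle sums at its three corners total 4. Suppose the triangle is not flat. If its area is negative, its reversal has an angle in $\{1,2,3\}$, so the corresponding corner sum is at least 5, a contradiction. If its area is zero, two of its edges leave a vertex in the same axis direction, contradicting (a).

If the triangle is flat, take the face inside it on its long edge. By (b), the third vertex of this face lies in the open bounding box of that edge. So the face is flat of the same type. ∎

We also use the following standard fact; see the covering argument in [1, §4].

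**Lemma 5.** If all inner faces of a triangulated disk are positive and its boundary is a simple polygon, then the straight-line drawing is planar and has the given embedding.

A *straightening* of a sketch is an equivalent placement in which all inner faces are positive. By (T), only the flat faces need to be checked.

## 3. Three types of flat faces can always be straightened

**Theorem 6.** Let $T$ be a sketch in which one of the four types does not occur among the flat inner faces. Then every equivalent positive placement of the outer triangle extends to a straightening of $T$.

By rotation, assume that **the missing type is NE**. As in the contraction proof of Fáry's theorem [5], we simplify the graph, draw the result, and perturb the drawing. Here we may have to contract a whole strip of faces in one coordinate.

### 3.1 Columns, rows and pinches

Let $e=pq$ be an edge with $x(p)<x(q)$. The face *above* $e$ is the one on its left in the embedding when $e$ is traversed from $p$ to $q$. The other face is *below* $e$. Let $f$ be an inner face on $e$ with third vertex $r$. We say that

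- $f$ *continues* $e$ if $x(r)\in\{x(p),x(q)\}$;
- $f$ *splits* $e$ if $x(p)<x(r)<x(q)$.

Otherwise $x(r)\notin[x(p),x(q)]$. In this case give $p$ and $q$ a common $x$-coordinate in that interval. We say that

- $f$ *blocks* $e$ if its area becomes negative;
- $f$ *closes* $e$ otherwise. Its area then becomes zero if $e$ is horizontal, and positive if $e$ is slanted.

Suppose $f$ is above $e$. It blocks $e$ exactly when $e$ is rising and $x(r)>x(q)$, or $e$ is falling and $x(r)<x(p)$. By admissibility, $r$ is then higher than both $p$ and $q$, and $f$ is flat of type NW or NE, respectively.

The same definitions apply in the $y$-coordinate, to the faces *left* and *right* of a non-horizontal edge. By symmetry we get:

> **(B)** Only flat faces block. A flat face blocks one of its short edges in $x$ and closes it in $y$. It closes the other short edge in $x$ and blocks it in $y$. A face of type NW lies above and to the left of its short edges, and likewise for the other types.

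A *column* is a maximal sequence $e_0,\dots,e_k$ of non-vertical edges, with $k\ge0$, such that for each $i<k$ the face above $e_i$ continues $e_i$ and has $e_{i+1}$ as its other non-vertical edge. All these edges have the same $x$-interval. The column is *free* if

- this interval lies in the interior of the $x$-range of the outer triangle, and
- the face below $e_0$ closes $e_0$, and the face above $e_k$ closes $e_k$.

*Rows* and *free rows* are defined in the same way, using $y$.

A *pinch* is a rising edge whose two faces are flat and have the same endpoint of the edge as their middle vertex.

**Lemma 7.** If a sketch has no inner face of type NE and has an edge joining two inner vertices, then it has a free column, a free row or a pinch.

*Proof.* We move a token from edge to edge. The token has a *heading*: up, down, left or right. When it is on $e$ and heading up, it inspects the face $f$ above $e$ and acts as follows.

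1. If $f$ continues $e$, it moves to the other non-vertical edge of $f$.
2. If $f$ splits $e$, it moves to an edge that $f$ closes in $x$. One exists by (B). If there are two, it takes the right one.
3. If $f$ blocks $e$, it stays on $e$ and turns by $90^\circ$ so as to head away from $f$.
4. If $f$ closes $e$, it stops.

The rules for heading right are obtained by exchanging $x$ and $y$. The rules for heading down and left are obtained from these by a half-turn.

*The token never reaches an outer edge.* Call an edge *central* if both its ends lie in the open bounding box of the outer triangle. We start on an edge joining two inner vertices, which is central by Lemma 4(b).

While the token heads up, the $x$-interval of its edge can only shrink, and the minimum $y$-coordinate of its edge cannot decrease. Every outer edge has an endpoint with extreme $x$, so a token heading up from a central edge meets no outer edge. If it turns, the blocking face has a vertex higher than both ends of the current edge, so that edge is central again. The other headings are symmetric.

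*If the token stops.* After a step of kind 2 or 3, the face behind the token closes its edge. Steps of kind 1 stay in the same column or row. So if the token stops after at least one step of kind 2 or 3, it has found a free column or row.

Start with any heading for which the rules are defined on the starting edge. If the token stops after steps of kind 1 only, restart it on the same edge with the opposite heading. If this happens again, the column or row of the starting edge is free.

*If the token never stops.* Since type NE is absent, (B) shows that heading up can only change to right, and right only to up. So eventually the heading stays in {up, right}, or it stays in {down, left}. In both cases all further turns occur on rising edges. The two cases are symmetric under a half-turn, so consider the first.

Both coordinates of the lower-left corner of the current edge's bounding box are now nondecreasing. The motion is eventually periodic, so this corner is eventually constant. The period contains a turn, since each step of kind 1 or 2 either advances an endpoint in the current heading or shrinks the interval. Hence the period contains a rising edge $ab$, with $b$ NE of $a$.

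Suppose the token moves up from $ab$ across a face $abr$. It cannot move to $rb$, since this would raise the lower-left corner. So it moves to the rising edge $ar$, counterclockwise around $a$. Either $br$ is vertical, or rule 2 was applied and could not choose $rb$, in which case the face is flat of type SE.

Symmetrically, a move to the right goes clockwise around $a$ to another rising edge. The face it crosses either has a horizontal edge opposite $a$ or is flat of type NW.

Thus the token stays among the NE edges of $a$, which are linearly ordered, and no face between them can be crossed both ways. By periodicity, it crosses no face at all. It therefore turns forever on $ab$. The face above $ab$ blocks it in $x$, and the face to its right blocks it in $y$. Both are flat with middle vertex $b$, so $ab$ is a pinch. ∎

### 3.2 Collapsing a free column

An *$x$-class* is a component of the spanning subgraph formed by the vertical edges. A *$y$-class* is defined likewise with horizontal edges. A *separating triangle* is a triangle that bounds neither an inner face nor the outer face.

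**Lemma 8.** Let $T$ be a sketch with no separating triangle and with a free column or row. Then there is a sketch $T'$ with an equivalent outer triangle such that:

1. $T'$ has no more vertices than $T$, and has fewer classes in total;
2. every flat face of $T'$ is a flat face of $T$ of the same type;
3. every straightening of $T'$ yields a straightening of $T$ with the same outer triangle.

*Proof.* By symmetry, consider a free column $e_0,\dots,e_k$. Its left endpoints form a vertical path $P$, and its right endpoints form a vertical path $Q$. Either path may be a single vertex. Let $f_-$ be the face below $e_0$ and $f_+$ the face above $e_k$. No edge of the column, of $P$ or of $Q$ is an outer edge.

**Step 1: new coordinates.** We claim that every path from $P$ to $Q$ with nondecreasing $x$ uses a column edge.

Otherwise take a minimal counterexample and close it to a cycle using $e_0$ and parts of $P$ and $Q$. The dual path from $f_-$ to $f_+$ through the column crosses this cycle exactly once. So one of $f_\pm$ lies inside the cycle. By Lemma 4(b), its third vertex has its $x$-coordinate in the column's interval. This contradicts the fact that the face closes its edge.

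Direct the non-vertical edges from left to right, which gives an acyclic digraph on the $x$-classes. Delete the column edges and identify the classes of $P$ and $Q$. By the claim, the digraph remains acyclic. A topological numbering gives new $x$-coordinates in which the column edges have width zero and all other edges keep their directions. Keep the $y$-coordinates.

**Step 2: the new triangulation.** Remove the faces and edges strictly between $e_0$ and $e_k$. If $k=0$, cut along $e_0$ instead and regard $e_0,e_k$ as its two copies. This leaves a hole bounded by $e_0$, $Q$, $e_k$ and $P$.

If $e_0$ was horizontal, contract it and identify the other two edges of $f_-$. Otherwise $e_0$ is now vertical, and $f_-$ is positive because it closed $e_0$. Treat $e_k$ and $f_+$ in the same way.

The boundary of the hole goes up along $Q$ and down along $P$. Whichever way $e_0$ and $e_k$ point, it now consists of two monotone vertical paths with common ends, or of a single point. Each face adjoining these paths from outside is positive and has its third vertex off their common line.

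Subdivide each of the two paths at those heights where only the other has a vertex. Join each subdivision vertex to the third vertex of the adjoining outside face. Finally, glue the two paths by height into one vertical path $Z$. Call the result $T'$.

This is a plane triangulation, possibly with parallel edges. It has no loops, since by the claim every edge between $P$ and $Q$ is a column edge. The outer triangle keeps its directions. Every modified face is positive and has a vertical edge, and every other face keeps its directions. This proves (S1) and statement 2.

For (S2), note that vertices off $Z$ keep all their directions. If $Z$ has an edge, each of its vertices has a vertical edge, and hence a nonzero angle. If $Z$ is a single inner vertex, then by Lemma 4(b) it inherits a neighbor to the left from $P$ and a neighbor to the right from $Q$.

**Step 3: $T'$ is simple.** Two parallel edges would have an end $u$ on $Z$. They have the same direction, so by Lemma 4(a) they are slanted, and their other end $r$ is off $Z$.

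Suppose $u$ is an interior vertex of $Z$. By Lemma 4(a), both edges leave $Z$ on the same side. But on one side of $Z$, the edges at $u$ are either a single new edge or edges of a single vertex of $T$. This is a contradiction.

Suppose $u$ is an end of $Z$. Then all its edges come from $T$. So $u$ arose by contracting $e_0$ or $e_k$, and this edge formed a triangle with $r$. That triangle is not separating and $r\notin Z$, so it is $f_-$ or $f_+$. But then the two edges were identified.

So $T'$ is a sketch. Each of its vertices is the image of a vertex of $T$. Two $x$-classes were merged. No class was split, since the ends of every removed horizontal edge were identified. This proves statement 1.

**Step 4: expansion.** Given a straightening of $T'$, put each vertex of $T$ at the position of its image. Every edge then has the correct signs, except that the column edges have width zero.

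Every flat face of $T$ is positive in this position. Indeed, a flat face other than $f_\pm$ is a face of $T'$. If $f_-$ or $f_+$ is flat in $T$, it now has a vertical edge and the same directions as in Step 2, so it is positive by (T).

The outer vertices are pairwise joined by non-column edges. By the claim, at least one of the $x$-classes of $P$ and $Q$ therefore contains no outer vertex. Move that class by a small $\varepsilon>0$: to the left if it is the class of $P$, and to the right otherwise. All directions are now those of $T$. The flat faces remain positive by continuity, and the other faces are positive by (T). ∎

### 3.3 Proof of Theorem 6

We use induction on the number of vertices, and then on the number of classes. Let $\Delta$ be the prescribed outer triangle. If there is no inner vertex, there is nothing to prove.

**One inner vertex $v$.** In the sketch, $v$ lies in the open bounding box of the outer triangle. Let $\mu$ be the point whose coordinates are the medians of the vertex coordinates of $\Delta$. We need an interior point of $\Delta$ that compares with $\mu$ in a prescribed way in each coordinate.

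- If $\Delta$ has an axis-parallel side, one comparison is automatic. The other can be met because the interior of $\Delta$ projects onto the whole open coordinate range.
- If $\Delta$ has the form (1), then $\mu$ is interior to $\Delta$. A suitable point exists at or near $\mu$.
- If $\Delta$ is flat, then $\mu$ is its middle vertex. By Lemma 4(a), the direction from $\mu$ to $v$ is one of the five directions spanned by that corner. Each of them is attained by interior points near $\mu$.

**A separating triangle.** By Lemma 4(a,c), the parts outside and inside the triangle are both sketches with no inner face of type NE. Straighten the outer part by induction. Then extend the resulting positive triangle to the inner part by induction.

Now suppose that there are at least two inner vertices and no separating triangle. Some two inner vertices are adjacent, because at most one inner vertex can be adjacent to all three outer vertices. So Lemma 7 applies.

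**A free column or row.** Apply Lemma 8 and induction.

**A pinch $ab$ with middle vertex $b$.** Say $a$ is SW of $b$; the other case is symmetric. The vertex $b$ has two angles 4, so it is inner and all its other angles are 0. Its other neighbors $t_1,\dots,t_m$, listed counterclockwise with $m\ge2$, are therefore NE of $b$, and hence NE of $a$.

Contract $b$ into $a$. The graph stays simple because there is no separating triangle. All remaining edges and faces keep their directions. So we obtain a smaller sketch with no inner face of type NE, and we straighten it by induction.

The faces $at_it_{i+1}$ are positive, so the slopes of $at_1,\dots,at_m$ strictly increase. Put $b$ very close to $a$, on a ray strictly between $at_1$ and $at_m$. The two restored faces are positive. The other faces remain positive by continuity, and all directions are correct. ∎

## 4. The upper bounds

### 4.1 Reduction to a sketch

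An *angular labeling* [1] gives each corner of a plane windrose graph a label in $\{0^\circ,90^\circ,\dots,360^\circ\}$ consistent with the prescribed quadrants. The labels must sum to $360^\circ$ at each vertex, and to the usual polygon angle sum in each face. We use two results of [1, §5].

**Fact A.** A plane windrose graph $G$ is windrose-planar if and only if it has an angular labeling. Finding one reduces in linear time to finding an integral flow in a planar network of size $O(n)$. The network has unit capacities and exactly prescribed supplies and demands, with total supply at most $n$.

**Fact B.** Given an angular labeling, one can in linear time extend $G$ to a simple windrose-planar triangulation $T_0$ with an angular labeling. The inner vertices of $T_0$ are the vertices of $G$, and its outer triangle has interior labels $0^\circ,90^\circ,90^\circ$.

Fact B is the construction in the triangulation lemma of [1, §5]. There the surrounding triangle is added only when the outer face of $G$ is not a triangle, but the same step works in all cases.

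Each inner face of $T_0$ has labels $(0^\circ,90^\circ,90^\circ)$ or $(0^\circ,0^\circ,180^\circ)$. With the vertex positions of a windrose drawing, faces of the first kind are positive and faces of the second kind are flat. So $T_0$ is a sketch with only slanted edges. The middle vertex of every flat face belongs to $G$, since the outer triangle has no angle 4.

Let $m_d$ be the number of flat faces of type $d$ whose long edge belongs to $G$. These faces have all their vertices in $G$, so they are bounded faces of a simple plane graph on $n$ vertices. Hence

$$m_{NE}+m_{NW}+m_{SW}+m_{SE}\le 2n-5. \tag{2}$$

To avoid boundary cases we add a frame. Up to rotation, the outer vertices of $T_0$ are $u,v,w$, with $v,w$ NE of $u$ and $w$ SE of $v$. Scale $T_0$ into $[-1,1]^2$. Add the 4-cycle

$$A=(-3,-3),\quad B=(2,-2),\quad C=(3,3),\quad D=(-2,2)$$

and the edges $Au,Bu,Bw,Cw,Cv,Dv,Du$. The seven new faces are positive and not flat.

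Finally, add the edge $AC$ outside, passing around either $B$ or $D$. This creates one *exceptional* flat face, whose type is SE or NW as we choose. The result is a sketch.

### 4.2 Removing flat faces

The following operation is due to [1, §4]. We give a proof because we need to apply it to selected types only.

**Lemma 9.** For any set of types, all flat faces of $T_0$ of these types can be destroyed by subdividing each of their long edges once and adding edges. The result is a sketch with only slanted edges and with no new flat face. Both halves of a subdivided edge keep its direction.

*Proof.* Process the faces in order of decreasing width in the initial placement, skipping those already destroyed. By symmetry, let the current face $f=abc$ have type NW, with middle vertex $b$ and with $c$ NE of $a$.

Let $g=acr$ be the face above $ac$. If $g$ had type NW, it would be wider than $f$ and would already have been destroyed. So $r$ is neither NE of $c$ nor SW of $a$. By admissibility, $x(r)<x(c)$ and $y(r)>y(a)$.

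There is no $x$-increasing path from $b$ to $r$. Indeed, all vertices of such a path would have $x$-coordinates strictly between $x(a)$ and $x(c)$. Closing the path by an arc through $g$ and $f$ would give a closed curve separating $a$ from $c$. But by Lemma 4(b), $a$ reaches the outer triangle by an $x$-decreasing path and $c$ reaches it by an $x$-increasing path. Neither path meets the curve, a contradiction.

Likewise there is no $y$-increasing path from $r$ to $b$. Topological sorting therefore gives an equivalent placement in which $r$ is NW of $b$.

Subdivide $ac$ by a vertex $z$ placed slightly NW of $b$, and add the edges $zb$ and $zr$. The vertices $c,r,a,b$ lie NE, NW, SW, SE of $z$, respectively. So the four new faces are positive and not flat. ∎

By construction, the number of subdivided edges of $G$ is at most the sum of $m_d$ over the selected types.

### 4.3 Proof of Theorem 1

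By (2), some type $d$ has $m_d\le\lfloor(2n-5)/4\rfloor$. Choose the exceptional face to have a type other than $d$. Remove type $d$ by Lemma 9, and straighten the resulting sketch by Theorem 6. By Lemma 5 the straight-line drawing is planar.

Delete the auxiliary vertices and edges, and regard the subdivision vertices on edges of $G$ as bends. This is a windrose drawing of $G$ with at most $m_d$ bends, at most one per edge. ∎

### 4.4 Proof of Theorem 2

**The test.** We solve the flow problem of Fact A by the reduction of Miller and Naor [8]. In each component of the network, check that supplies and demands balance, and route them along a spanning tree, ignoring capacities. This gives an integral flow $\varphi_0$ with $|\varphi_0|\le n$.

Every flow with the same supplies and demands has the form
$$\varphi(e)=\varphi_0(e)+\pi(\operatorname{left}(e))-\pi(\operatorname{right}(e))$$
for a potential $\pi$ on the faces of the network. So the conditions $0\le\varphi\le1$ are difference constraints on the planar dual, with integer constants of size $O(n)$.

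Karczmarz [7] computes shortest paths, or detects a negative cycle, in an $N$-vertex planar digraph with integer lengths at least $-K$ in deterministic $O(N\log(NK))$ time. His algorithm therefore solves our constraints in $O(n\log n)$ time.

**The drawing.** Apply Lemma 9 to all four types, and delete $AC$. By (2), at most $2n-5$ edges of $G$ are subdivided. Every inner face now has the form (1). Take an equivalent placement in which all $x$-coordinates are distinct and all $y$-coordinates are distinct.

Call the subdivision vertices *new* and the other vertices *old*. Each new vertex $z$ was created with neighbors $a,b,c,r$ as in Lemma 9, where $a,c$ are old and $b\in V(G)$. Move all new vertices simultaneously, as follows.

- Move $x(z)$ toward $x(b)$ until it first equals the $x$-coordinate of a vertex of $G$.
- Replace $y(z)$ by the midpoint of the gap between consecutive old $y$-coordinates that contains it.

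We verify three properties.

*(i) No edge reverses its order in $x$ or in $y$, and the half-edges $za,zc$ stay slanted.* The rounding of $y$ is monotone and keeps new vertices strictly between the same old ones. The coordinate $x(z)$ does not pass $x(b)$, which lies strictly between $x(a)$ and $x(c)$. This handles $za$, $zb$ and $zc$. For $zr$, note that $z$ moves away from $r$ to an $x$-coordinate of $G$, and $r$ never passes such a coordinate. Every edge with a new endpoint has one of these four forms.

*(ii) Every face keeps a slanted edge.* Each face contains either an edge between old vertices or a half-edge.

*(iii) No edge shrinks to a point.* An old vertex differs in $y$ from every other vertex. It remains to consider an edge $zr$ with $r$ new. Then the face $acr$ was not flat, so $r$ lies outside the bounding box of $ac$ before the move. By (i), applied to $ra$ and $rc$, it does not enter the open box. The vertex $z$ stays in the open box.

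By (i), each face still has the form (1), now with $\alpha,\beta,\gamma,\delta\ge0$. By (ii), $\alpha+\beta>0$ and $\gamma+\delta>0$. By (iii), $\beta+\delta>0$. Twice the area of the face is therefore
$$\alpha\delta+\beta(\gamma+\delta)>0 .$$
This remains true after any increasing reparametrization of the two axes.

The boundary $ABCD$ is a simple polygon, since $B$ is SE of $D$ and both are NE of $A$ and SW of $C$. So the drawing is planar by Lemma 5.

The vertices and bends of $G$ use only $n$ different $x$-coordinates. The $y$-range of $G$ contains at most one old vertex outside $G$, namely the outer vertex of $T_0$ of median height. So this range contains at most $n$ gaps, and the vertices and bends of $G$ use at most $2n$ different $y$-coordinates. Reparametrize the axes so that the coordinates used become consecutive integers.

The directions of the edges added in Lemma 9 are known without computing intermediate placements. The construction thus needs only bucket sorting and a constant number of topological sorts, and takes linear time. ∎

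**Remark.** The area in Theorem 2 is within a factor $4/3+o(1)$ of optimal for drawings with vertices and bends on the grid. Take a NE path $v_1,\dots,v_n$ and add the edges $v_iv_{i+2}$ on alternating sides. Two consecutive path edges cannot both have vector $(1,1)$, since the edge spanning them could not be drawn. So width and height are each at least $n-1$, and their sum is at least $2(n-1)+\lfloor(n-1)/2\rfloor$. The area is therefore at least $(n-1)\lfloor3(n-1)/2\rfloor$.

## 5. The lower bounds

The cyclic comparison of slopes below is related to the bi-monotone example in [1, §6], where the relative positions of all vertex pairs are prescribed. Here all constraints must come from the edges of a planar graph. The area argument follows the nesting idea of [4] and [1].

### 5.1 The graphs $W_{k,m}$

Let $\rho(x,y)=(-y,x)$. For $i\in\mathbb Z_4$ and $1\le j\le k$, let $K_i^j$ be the path through the points
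$$\rho^i\big((2j-1)m+l,\ (2j-2)m+l\big),\qquad l=1,\dots,m .$$
Call its first vertex $s_i^j$ and its last vertex $t_i^j$. The graph $W_{k,m}$ consists of these paths, the vertex $o=(0,0)$, and the following edges:

- the edges $t_i^js_{i+1}^j$, which join $K_0^j,\dots,K_3^j$ into a cycle called *ring $j$*;
- the edges $os_i^1$, and the *spokes* $t_{i+1}^js_i^{j+1}$ for $j<k$;
- for $j<k$, a family $F_i^j$ of $2m-1$ *chords*, joining $s_{i+2}^j$ to all of $K_i^{j+1}$ and joining $t_i^{j+1}$ to all of $K_{i+2}^j$.

The quadrants are prescribed by these coordinates. The graph has $4km+1$ vertices and is invariant under $\rho$.

**Lemma 10.** $W_{k,m}$ is windrose-planar.

*Proof.* Draw all edges except the chords straight. Ring $j$ winds once around $o$ with increasing polar angle, and lies in the region $(2j-1)m\le\|\cdot\|_\infty\le2jm$. The interior of the spoke $t_1^js_0^{j+1}$ lies in the open rectangle
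$$-(2j-1)m<x<(2j+1)m+1,\qquad 2jm<y<2jm+1 .$$
The only other edge meeting this rectangle is $t_3^{j+1}s_0^{j+1}$, which shares an endpoint with the spoke. By rotational symmetry, the drawing so far is planar.

Consider the path $\Pi$ formed by $K_2^j$ reversed, then $t_1^j$, then $K_0^{j+1}$. It increases strictly in both coordinates. All other edges at its interior vertices leave on its lower side:

- at $s_2^j$, the other edge points NE and is shallower than the next edge of $\Pi$;
- at $t_1^j$, the other edges point SE;
- at $s_0^{j+1}$, the other edge points SW and is steeper than the previous edge of $\Pi$.

The chords of $F_0^j$ span nested subpaths of $\Pi$. So they can be drawn as noncrossing increasing polylines running very close to the upper side of $\Pi$. Draw the other families by rotation. Two families never use the same side of an edge, so no crossings arise. ∎

Now fix any windrose drawing of $W_{k,m}$, with any embedding. The path $o,K_0^1,K_1^1,K_0^2,K_1^2,\dots$ and its image under $\rho^2$ together form a $y$-monotone Hamiltonian path. Applying $\rho$ gives an $x$-monotone Hamiltonian path. Hence **the $x$-order and the $y$-order of all vertices are the same as in the defining coordinates**.

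Let $ac\in F_0^j$, with $a\in K_2^j$ and $c\in K_0^{j+1}$, and put $b=t_1^j$. The vertices with $x$-coordinate strictly between $x(a)$ and $x(c)$ form a subpath of the $x$-monotone Hamiltonian path. This subpath does not cross $ac$, so its vertices all lie on the same side of $ac$. They include $b$ and $t_3^j$, and $t_3^j$ is lower than $a$. Thus $b$ lies below $ac$.

Write $b-a=(w,h)$ and $c-b=(w',h')$. All four numbers are positive. If $ac$ is straight, then

$$h\,w'<w\,h'. \tag{3}$$

The same holds for a straight chord of $F_i^j$, with $b=t_{i+1}^j$ and with the four numbers measured after applying $\rho^{-i}$.

### 5.2 Proof of Theorem 3(a) and (b)

We claim that for each $j<k$, one of the four families $F_i^j$ contains no straight chord.

Suppose instead that each $F_i^j$ contains a straight chord $a_ic_i$. Define $b_i,w_i,h_i,w_i',h_i'$ as above. The $y$-order gives
$$y(a_0)<y(b_3)<y(a_3)\le y(b_0),\qquad y(b_1)<y(b_0)<y(c_0)<y(c_1).$$
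Since $w_3=y(a_3)-y(b_3)$ and $w_1'=y(c_1)-y(b_1)$, we obtain $w_3<h_0$ and $h_0'<w_1'$. By rotation,
$$w_{i-1}<h_i\quad\text{and}\quad h_i'<w_{i+1}'\qquad\text{for all } i\in\mathbb Z_4 .$$
Multiplying these inequalities gives $\prod_i w_ih_i'<\prod_i h_iw_i'$. Multiplying the four instances of (3) gives the opposite inequality. This proves the claim.

So every windrose drawing of $W_{k,m}$ has at least $(k-1)(2m-1)$ non-straight edges. The graph $W_{2,1}$ has nine vertices, which proves (a).

For (b) we may assume that $n$ is large. Take $m=\lceil\sqrt n\,\rceil$ and $k=\lfloor(n-1)/(4m)\rfloor$. Add the fewer than $4m$ missing vertices as a NE path attached to the topmost vertex. Then $(k-1)(2m-1)=n/2-O(\sqrt n)$. ∎

### 5.3 Proof of Theorem 3(c)

Consider a drawing with integer vertex coordinates and area at most $M$. Let $R_j$ be the area of the bounding box of rings $1,\dots,j$. Then $1\le R_1\le\dots\le R_k\le M$.

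Suppose that $2\le j<k$ and that some family $F_i^j$ contains a straight chord $ac$. By symmetry let $i=0$. By the coordinate orders, $h$ is at least the height and $w'$ is at least the width of the bounding box of rings $1,\dots,j-1$. Using (3), we get
$$R_{j+1}\ge(w+w')(h+h')\ge4\sqrt{(wh')(hw')}>4hw'\ge4R_{j-1}.$$

If this happens for $q$ values of $j$, then at least $q/2$ of them have the same parity. Hence $M\ge4^{q/2}$, that is, $q\le L:=\log_2M$. For each remaining $j$ with $2\le j<k$, all $4(2m-1)$ chords are non-straight. So the number of non-straight edges is at least
$$4(2m-1)(k-2-L)\ \ge\ 8km-4k-8m(L+2).$$

We may assume that $n$ is large and $L\le n$, since otherwise the statement is trivial. Take $m=\lceil\sqrt{n/L}\,\rceil$ and $k=\lfloor(n-1)/(4m)\rfloor$, and pad the graph to $n$ vertices as before. The bound becomes $2n-O(\sqrt{nL})$. ∎
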